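# Convergent two-sided formulas for the thermodynamic functions of the Fermi gas at arbitrary temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

The parameter $\mu/T$ is eliminated from the thermodynamics of the ideal Fermi gas in every dimension $d\ge2$. The quantum corrections to the pressure, the chemical potential and the isothermal bulk modulus, taken in units of $nT$, $T$ and $nT$, are proved to be complete Bernstein functions of $(n\Lambda^d)^\kappa$ with $\kappa=\max(1,4/d)$. This exponent cannot be lowered. The result gives rational upper and lower bounds that converge geometrically at every temperature, with an explicit error and with coefficients built from values of the zeta function. A multipoint version converges uniformly from the degenerate to the classical limit. For $d=3$ and $d\ge4$, convergent bounds at all temperatures also follow from the virial coefficients alone.

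**Key words:** Fermi gas, equation of state, chemical potential, Fermi-Stoner functions, complete Bernstein function, virial coefficients

PACS numbers: 05.30.Fk, 05.70.Ce, 64.10.+h, 02.30.Mv

## Introduction

Poluektov and Soroka [1] expressed the thermodynamic functions of the three-dimensional ideal Fermi gas through the Fermi-Stoner functions of $t=\mu/T$. Their formulas are exact but parametric: at a given density, $t$ must first be found from a transcendental equation. The two usual expansions that remove $t$ leave a gap. The low-temperature series is only asymptotic, and the virial series has a finite radius of convergence [2, 3]. Exact inversions by quadratures [4, 5] and accurate numerical fits [6, 7] exist, and the complex singularities of the equation of state have been located numerically [3]. We know of no earlier sequence of elementary formulas that is proved to enclose the equation of state and to converge to it at all temperatures.

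The present work constructs such formulas. They rest on a positivity property of the *inverse* Fermi-Stoner function. Mapping properties of the polylogarithm itself are known on its principal sheet [8], but inversion requires infinitely many sheets. Related arguments were used for the inverse gamma function [9] and for the Cauchy transform of the normal law [10]. The passage from positivity to rational bounds uses classical tools, which are credited where they appear.

## 1. Thermodynamic functions of the Fermi gas at a given density

*The thermodynamic functions are represented through one positive measure and enclosed between rational functions.*

### 1.1. Pressure, chemical potential and related quantities

Let $s=d/2$, so that the density of states is proportional to $\varepsilon^{s-1}$. Any real $s>0$ is allowed, and the gas of [1] has $s=3/2$. The Fermi-Stoner functions are

$$\Phi_\nu(t)=\frac1{\Gamma(\nu)}\int_0^\infty\frac{z^{\nu-1}dz}{e^{z-t}+1},\qquad \Phi_\nu'=\Phi_{\nu-1}.\tag{1.1}$$

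The second relation defines them for $\nu\le0$. With the thermal wavelength $\Lambda$, the spin degeneracy $g$ and the Fermi energy $\varepsilon_F$, put

$$q=\frac{n\Lambda^d}{g}=\Phi_s(t),\qquad y=\frac{\varepsilon_F}{T}=[\Gamma(s+1)\,q]^{1/s}.$$

We study three functions of $q$:

$$K=\frac1T\Big(\frac{\partial p}{\partial n}\Big)_T=\frac{\Phi_s}{\Phi_{s-1}}=q\frac{dt}{dq},\qquad Z=\frac p{nT}=\frac{\Phi_{s+1}}{\Phi_s},\qquad W=t-\ln q .$$

The last two follow from the first:

$$Z(q)=\int_0^1K(\lambda q)\,d\lambda,\qquad W(q)=\int_0^1[K(\lambda q)-1]\frac{d\lambda}\lambda .\tag{1.2}$$

The standard formulas, given in [1] for $s=3/2$, then take the form

$$\frac EV=snTZ,\qquad \sigma=(s+1)Z-t,\qquad c_V=s[(s+1)Z-sK],$$

$$u_T^2=\frac{TK}m,\qquad \frac{c_p}{c_V}=\frac{u_\sigma^2}{u_T^2}=\frac{(s+1)Z}{sK},\qquad \alpha_pT=(s+1)\frac ZK-s .\tag{1.3}$$

Here $\sigma$, $c_V$, $c_p$ are the entropy and heat capacities per particle, $u_T$, $u_\sigma$ are the speeds of sound, and $\alpha_p$ is the expansion coefficient. It therefore suffices to find $K$, $Z$ and $W$. For $s\ge1$ the following elementary estimates hold (Appendix A):

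$$\max\Big(1,\frac ys\Big)\le K\le1+\frac ys,\qquad \max\Big(1,\frac y{s+1}\Big)\le Z\le1+\frac y{s+1}.\tag{1.4}$$

### 1.2. Spectral representation

A *complete Bernstein function* (CBF) is a function of the form

$$f(X)=a+bX+\int_{(0,\infty)}\frac X{X+u}\,d\rho(u),\qquad a,b\ge0,\quad\rho\ge0.\tag{1.5}$$

Equivalently, $f\ge0$ on $(0,\infty)$, and $f$ is holomorphic in $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}f\ge0$ for $\operatorname{Im}X>0$. The class is closed under sums and pointwise limits [11, Chs. 6, 7]. From (1.5),

$$|f(X)|\le f(|X|)\big/\cos\big(\tfrac12\arg X\big).\tag{1.6}$$

**Theorem 1.** *Let $s\ge1$, $\kappa=\max(1,2/s)$, $\varphi=\pi/\kappa$ and $X=q^\kappa$.*

*(a) The function $t(q)$ continues holomorphically to $|\arg q|<\varphi$. There is a positive measure $\rho$ such that*

$$K=1+\int\frac{X}{X+u}\,d\rho(u),\qquad \frac\mu T=\ln q+\frac1\kappa\int\ln\Big(1+\frac Xu\Big)d\rho(u).\tag{1.7}$$

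*The functions $K-1$, $Z-1$ and $W$ are non-rational CBFs of $X$.*

*(b) If $s\ge2$, then $\rho$ is supported in $[\zeta(s),\infty)$, and $K$ and $Z$ are CBFs of $q+\zeta(s)$.*

*(c) Neither $K$ nor $Z$ is a CBF of $q^{\kappa'}$ with $0<\kappa'<\kappa$.*

*(d) Among all $d>0$, the chemical potential at fixed density continues holomorphically to the whole half-plane $\operatorname{Re}T>0$ exactly when $2\le d\le4$.*

Parts (a) and (b) are proved in Section 2, and parts (c) and (d) in Appendix B. For $2\le d\le4$ and fixed density, $X$ is proportional to $1/T^2$.

### 1.3. Upper and lower bounds

Let $f=f_0$ be a non-rational CBF. Choose nodes $X_1,\dots,X_N>0$, which may coincide, and define

$$c_k=f_{k-1}(X_k),\qquad f_k(X)=c_k\frac{X-X_k}{f_{k-1}(X)-c_k}-X_k,\qquad M_k(v)=c_k\frac{v+X}{v+X_k}.\tag{1.8}$$

The numbers $c_k$ depend only on the values of $f$ at the nodes, including derivatives at repeated nodes. Let $f_N^-(X)$ and $f_N^+(X)$ be the smaller and the larger of the two rational functions

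$$M_1\circ\dots\circ M_N(0),\qquad M_1\circ\dots\circ M_N(\infty).$$

**Theorem 2.** *For $s\ge1$, let $f$ be $K-1$, $Z-1$, $W$, or any other non-rational CBF. For all $X>0$,*

$$f_N^-\le f\le f_N^+,\qquad \ln\frac{f_N^+}{f_N^-}\le4\operatorname{artanh}B_N,\qquad B_N=\prod_{k=1}^N\frac{|\sqrt X-\sqrt{X_k}|}{\sqrt X+\sqrt{X_k}}.\tag{1.9}$$

The recursion (1.8) is Richards' form of the Schur algorithm [12], and the estimate uses Birkhoff's contraction ratio [13]. Similar bounds for Markov functions are given in [14]. What is new is that, by Theorem 1, they apply to the Fermi gas.

*Proof.* By (1.5),

$$\frac{f(X)-c_1}{X-X_1}=b+\int\frac{u\,d\rho(u)}{(X+u)(X_1+u)}.$$

This is positive for $X>0$ and has negative imaginary part for $\operatorname{Im}X>0$. Hence $f_1$ is holomorphic in the cut plane and preserves the upper half-plane. Also $f_1=(c_1X-X_1f)/(f-c_1)\ge0$ for $X>0$, because $f$ increases and $f/X$ decreases. Thus $f_1$, and by induction every $f_k$, is a non-rational CBF, and $c_k>0$.

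Solving (1.8) gives $f=M_1\circ\dots\circ M_N(f_N)$ with $0<f_N<\infty$. Each $M_k$ is monotone on $[0,\infty]$, which proves the enclosure.

For any map $M(v)=(a_1v+a_2)/(a_3v+a_4)$ with positive coefficients,

$$\sup_{v>0}\Big|\frac{d\ln M}{d\ln v}\Big|=\frac{|\sqrt{a_1a_4}-\sqrt{a_2a_3}|}{\sqrt{a_1a_4}+\sqrt{a_2a_3}}=\tanh\Big(\frac14\Big|\ln\frac{M(\infty)}{M(0)}\Big|\Big).$$

By the chain rule this quantity is submultiplicative under composition. For $M_k$ it equals the $k$-th factor of $B_N$. ∎

### 1.4. Accuracy uniform in temperature

**Corollary.** *Let $s\ge1$, $\chi=\max(1,s/2)$, and let $f$ be $K$ or $Z$. There are $N$ explicit nodes for which the bounds (1.9), intersected with (1.4), satisfy*

$$\ln\frac{f^+}{f^-}\le18\exp\Big(-\frac\pi2\sqrt{\frac N\chi}\Big)\qquad\text{for all }0<T<\infty.\tag{1.10}$$

*Proof.* Put $r=y/s$ for $K$ and $r=y/(s+1)$ for $Z$, so that $\sqrt X\propto r^\chi$. Let $h=\frac\pi2\sqrt{N/\chi}$. If $|\ln r|\ge h$, then (1.4) already gives $\ln(f^+/f^-)\le e^{-h}$.

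On an interval $\alpha\le\sqrt X\le\beta$, Zolotarev's elliptic nodes give $B_N\le2\exp[-\pi^2N/(2\ln(4\beta/\alpha))]$ [15]. For the interval $|\ln r|\le h$ we have $\beta/\alpha=e^{2\chi h}$, whence

$$B_N\le2\exp\Big(-\frac{h^2}{h+\chi^{-1}\ln2}\Big)\le4e^{-h}.$$

If $4e^{-h}\le1/4$, then $4\operatorname{artanh}B_N\le\frac{64}{15}B_N<18e^{-h}$. Otherwise (1.4) gives $\ln(f^+/f^-)\le\ln2<18e^{-h}$. ∎

Since $t=\int_{\Phi_s(0)}^qK\,dq'/q'$ and $K>0$, integrating the bounds on $K$ encloses $\mu$ with the same relative accuracy.

## 2. Properties of the Fermi-Stoner functions of a complex argument

*The function $\Phi_s$ is shown to map a domain invariant under shifts to the right conformally onto a sector.*

### 2.1. Analytic continuation

Write $t=x+i\eta$ and $\omega_k=(2k+1)\pi$. All powers are principal. Let $F_\nu(t)=-\mathrm{Li}_\nu(-e^t)$ be the principal, $2\pi i$-periodic branch. For $\nu>0$ and $\eta\ne\omega_k$ it is given by the integral (1.1), so

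$$\operatorname{Im}F_\nu(t)=\frac1{\Gamma(\nu)}\int_0^\infty\frac{z^{\nu-1}\sin\eta\;dz}{2[\cosh(z-x)+\cos\eta]}\tag{2.1}$$

has the sign of $\sin\eta$.

We continue $\Phi_\nu$ from the strip $|\eta|<\pi$ to the plane $\Pi$ cut along the *leftward* rays $i\omega_k+(-\infty,0]$. Adding the jumps of the polylogarithm across its cuts gives, for $\eta>0$ and $\eta\neq\omega_k$,

$$\Phi_\nu(t)=F_\nu(t)+\frac{2\pi i}{\Gamma(\nu)}\sum_{0<\omega_k<\eta}(t-i\omega_k)^{\nu-1}.\tag{2.2}$$

In particular, $\operatorname{Im}\Phi_\nu(x+i\pi)=\pi x^{\nu-1}/\Gamma(\nu)$ for $x>0$. For $\nu>1$, the function $\Phi_\nu$ has finite limits at the points $i\omega_k$, where $F_\nu=-\zeta(\nu)$.

For $x\ge0$, $\eta\ge0$, $t\ne i\omega_k$, Jonquière's inversion formula [16, §25.12] gives

$$\Phi_\nu(t)=H_\nu(t)-e^{i\pi\nu}F_\nu(-t),\qquad H_\nu(t)=-\frac{(2\pi i)^\nu}{\Gamma(\nu)}\zeta\Big(1-\nu,\frac12+\frac t{2\pi i}\Big).\tag{2.3}$$

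The function $H_\nu$ is holomorphic for $\eta>-\pi$. The asymptotics of the Hurwitz zeta function [16, §25.11] give

$$H_\nu(t)=\frac{t^\nu}{\Gamma(\nu+1)}\big[1+O(|t|^{-2})\big],\qquad\eta\ge0 .\tag{2.4}$$

### 2.2. Sign properties

**Lemma 1.** *For $s>1$ and $0<\eta<\pi$, one has $0<\arg F_{s-1}(t)<\arg F_s(t)<\eta$.*

*Proof.* The argument of $k(z)=(e^{z-t}+1)^{-1}$ lies in $(0,\eta)$ and increases with $z$. This gives the outer inequalities. The middle one follows from

$$\operatorname{Im}(F_{s-1}\overline{F_s})=\frac{s-1}{2\Gamma(s)^2}\iint(zz')^{s-1}\Big(\frac1z-\frac1{z'}\Big)\operatorname{Im}\big[k(z)\overline{k(z')}\big]\,dz\,dz'<0.\qquad∎$$

**Lemma 2.** *In the quadrant $x>0$, $\eta>0$:*

*(i) $\operatorname{Re}(i^{-\nu}\Phi_\nu)>0$ for $0<\nu<1$;*

*(ii) $\operatorname{Im}\Phi_\nu>0$ for $1/2\le\nu\le3/2$.*

*Proof.* Both harmonic functions are nonnegative on the real axis. Consider $t=i\eta$ with $\eta\ne\omega_k$.

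For (i), add (2.2) and (2.3) and use $F_\nu(-i\eta)=\overline{F_\nu(i\eta)}$. The polylogarithms cancel:

$$2\operatorname{Re}\big(i^{-\nu}\Phi_\nu(i\eta)\big)=-\frac{(2\pi)^\nu}{\Gamma(\nu)}\zeta\Big(1-\nu,\frac12+\frac\eta{2\pi}\Big)+\frac{2\pi}{\Gamma(\nu)}\sum_{0<\omega_k<\eta}(\eta-\omega_k)^{\nu-1}.$$

This is positive, because $\zeta(1-\nu,a)$ decreases in $a$ and $\zeta(1-\nu,\frac12)=(2^{1-\nu}-1)\zeta(1-\nu)<0$.

For (ii), put $S=\sin(\pi\nu/2)\ge2^{-1/2}$. By (2.2),

$$\operatorname{Im}\Phi_\nu(i\eta)=\operatorname{Im}F_\nu(i\eta)+\frac{2\pi S}{\Gamma(\nu)}\sum_{0<\omega_k<\eta}(\eta-\omega_k)^{\nu-1}.\tag{2.5}$$

The first term is negative only for $\eta=\omega_k+b$ with $0<b<\pi$. In that case (2.1) and the inequality

$$\frac{\sin b}{2(\cosh z-\cos b)}\le\frac1{z^2/\sin b+2\tan(b/2)}\le\frac b{z^2+b^2}$$

give $\operatorname{Im}F_\nu\ge-\pi b^{\nu-1}/(2S\,\Gamma(\nu))$. The last term of the sum outweighs this, since $2S\ge1/(2S)$.

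It remains to control the points $i\omega_k$ and infinity. For $\nu<1$ and small $\delta=t-i\omega_k$, the last term of (2.3) is $e^{i\pi\nu}\Gamma(1-\nu)\delta^{\nu-1}+O(1)$. For $|\arg\delta|\le\pi/2$, its singular part contributes nonnegatively in both (i) and (ii). For $\nu\ge1$ the imaginary part of that term is bounded.

By periodicity and (2.4), both harmonic functions are therefore at least $-C(1+|t|)^{3/2}$. Add $\epsilon\operatorname{Re}(e^{-i\pi/4}t)^{7/4}$ and apply the minimum principle on large quarter-discs. The finitely many exceptional boundary points do not matter for a function bounded below. Letting $\epsilon\to0$ gives nonnegativity. Strict positivity follows because neither function vanishes identically. ∎

### 2.3. The boundary curve

Put $\Psi=e^{-i\varphi}\Phi_s$ and $I=\operatorname{Im}\Psi$, with $\varphi$ as in Theorem 1.

**Lemma 3.** *Let $s>1$, $s\ne2$. There is a smooth function $\xi(\eta)$, $\eta>\varphi$, with the following properties. Each ray $x\ge\xi(\eta)$ lies in $\Pi$, and $I<0$ for $x>\xi(\eta)$. At $x=\xi(\eta)$ one has $\Psi>0$ and $I_x<0$. As $\eta\downarrow\varphi$, $\xi\to-\infty$ if $s<2$, and $\xi\to0$ if $s>2$.*

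*Proof.* By (2.3) and (2.4), $I\to-\infty$ as $x\to+\infty$ at fixed $\eta>0$. In each case below we find an interval, unbounded to the right, on which $I$ starts positive and has only zeros with $I_x<0$. The zero is then unique, and it depends smoothly on $\eta$ by the implicit function theorem.

*Case $1<s<2$.* Here $e^{i\varphi}=i^s$. For $x>0$, Lemma 2(i) gives $I_x=-\operatorname{Re}(i^{1-s}\Phi_{s-1})<0$. For $x\le0$ and $\eta\ne\omega_k$,

$$I=\operatorname{Im}(e^{-i\varphi}F_s)+\frac{2\pi}{\Gamma(s)}\sum_{0<\omega_k<\eta}\operatorname{Im}(\eta-\omega_k-ix)^{s-1}.$$

The sum is nonnegative and nonincreasing in $x$. At a zero of $I$ we therefore have $\arg F_s\in[\varphi-\pi,\varphi]$. By Lemma 1, periodicity and conjugation, $\arg F_{s-1}$ lies strictly between $0$ and $\arg F_s$, unless both vanish. Hence $\operatorname{Im}(e^{-i\varphi}F_{s-1})<0$, and so $I_x<0$.

As $x\to-\infty$, we have $I\sim e^x\sin(\eta-\varphi)>0$ for $\varphi<\eta<\pi$, and $I\to+\infty$ for $\eta>\pi$, $\eta\neq\omega_k$. On a line $\eta=\omega_k$ use the interval $x>0$, since $I(i\omega_k)=\zeta(s)\sin\varphi>0$. Finally, $I<0$ on the whole line $\eta=\varphi$ by Lemma 1, which forces $\xi\to-\infty$.

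In the remaining cases $\varphi=\pi$. We work with $J=\operatorname{Im}\Phi_s=-I$ for $\eta>\pi$.

*Case $2<s\le5/2$.* For $x>0$, Lemma 2(ii) gives $J_x=\operatorname{Im}\Phi_{s-1}>0$. For $x\le0$ and $\eta\ne\omega_k$,

$$J=\operatorname{Im}F_s+\frac{2\pi}{\Gamma(s)}\sum_{0<\omega_k<\eta}\operatorname{Re}(t-i\omega_k)^{s-1}.$$

Since $\pi/2\le\arg(t-i\omega_k)<\pi$, every term of the sum is negative and increasing in $x$. At a zero of $J$ we thus have $\operatorname{Im}F_s>0$. Then (2.1) gives $\operatorname{Im}F_{s-1}>0$, and so $J_x>0$.

The same formula shows that $J<0$ for large negative $x$. It also shows that $J(i\omega_k)<0$ for $k\ge1$, so on these lines we use $x>0$. For $\pi<\eta<2\pi$ it gives $J(i\eta)<0$, so $\xi>0$ there.

*Case $5/2<s\le3$.* Use (2.5) with $\nu=s$, where now $S\le-2^{-1/2}$. For $\pi<\eta\le2\pi$, the first term is nonpositive and the second is negative. For $\eta>2\pi$, the first is at most $\zeta(2)<2$ and the second is below $-\pi^2/\sqrt2$. Thus $J(i\eta)<0$. For $x>0$, Lemma 2(ii) gives $J_{xx}=\operatorname{Im}\Phi_{s-2}>0$. By convexity $J$ has one positive zero, and $J_x>0$ there.

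*Case $s>3$.* Assume the lemma for $s-1$. Its curve starts at $i\pi$, where $J=0$. Along that curve $\Phi_{s-1}$ is real and negative, so $dJ/d\eta=\Phi_{s-1}<0$ and hence $J<0$. To the right of that curve $J_x=\operatorname{Im}\Phi_{s-1}>0$. This gives the required zero, to the right of the previous one.

In the last three cases $\liminf\xi\ge0$ as $\eta\downarrow\pi$. Since $J(x+i\pi)>0$ for every $x>0$, we obtain $\xi\to0$.

Finally, in every case $\Psi$ is real on the curve $x=\xi(\eta)$, and the Cauchy–Riemann equations give $d\Psi/d\eta=-|\Psi'|^2/I_x>0$ along it. Its initial value is $0$ for $s<2$ and $\zeta(s)$ for $s>2$. Hence $\Psi>0$. ∎

### 2.4. The inverse function

We now prove Theorem 1(a, b), first for $s>1$, $s\neq2$. Let $\mathcal L$ be the curve of Lemma 3, joined for $s>2$ to the half-line $i\pi+(-\infty,0]$. Let $D\subset\Pi$ be the domain between the real axis and $\mathcal L$. It consists of the strip $0<\eta<\varphi$ and the horizontal rays to the right of $\mathcal L$; for $s<2$ it includes the whole line $\eta=\varphi$. It is simply connected, and $D+a\subset D$ for every $a>0$.

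By Lemmas 1 and 3, $I<0$ in $D$. Thus $A=\arg\Phi_s$ is a bounded harmonic function in $D$. It is continuous up to the finite boundary, and equals $0$ on the real axis and $\varphi$ on $\mathcal L$.

A conformal map $\psi$ of the unit disc onto $D$ extends continuously to the circle, with values in the Riemann sphere. Removing $\infty$ splits $\partial D$ into two curves. So $\infty$ has exactly two preimages, and the arcs between them are mapped onto the real axis and $\mathcal L$ [17, Theorem 2.1, Proposition 2.5].

The bounded harmonic function $A\circ\psi$ equals $0$ on one arc and $\varphi$ on the other. It is therefore the imaginary part of a conformal map of the disc onto the strip $0<\operatorname{Im}w<\varphi$. Consequently $\Phi_s$ maps $D$ conformally onto the sector $0<\arg q<\varphi$. By reflection, $t(q)$ is holomorphic for $|\arg q|<\varphi$.

For $a>0$, the function $A(t+a)-A(t)$ is bounded and harmonic in $D$, with nonpositive boundary values. It is therefore nonpositive, and

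$$\operatorname{Im}\frac1K=\operatorname{Im}\frac{\Phi_s'}{\Phi_s}=A_x\le0 .$$

So $\operatorname{Im}K\ge0$ for $0<\arg q<\varphi$, that is, for $\operatorname{Im}X>0$. Since $K>0$ for $q>0$, it is a CBF of $X$.

By (1.4), its constants in (1.5) are $a=1$ and $b=0$. Formulas (1.2) now give (1.7) and show that $Z-1$ and $W$ are CBFs. All three functions grow like $X^{1/(s\kappa)}$ with $s\kappa\ge2$, so none is rational.

Let $s>2$. The function $q=-\mathrm{Li}_s(-z)$ of the fugacity $z=e^t$ maps $(-1,0]$ onto $(-\zeta(s),0]$ with positive derivative. Hence $K=\mathrm{Li}_s(-z)/\mathrm{Li}_{s-1}(-z)$ continues holomorphically across the latter interval and is positive on it. By (1.2) the same holds for $Z$. Together with the Stieltjes inversion formula, this proves (b).

The values $s=1,2$ follow by letting $s\downarrow1$ and $s\downarrow2$. Indeed, $K(q)$ is continuous in $s$, and by (1.6) a family of CBFs bounded at one point is normal in the cut plane. ∎

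## 3. Thermodynamic quantities in the limiting and special cases

*Data from the classical limit alone, or from the state with $\mu=0$ alone, give convergent bounds at every temperature.*

### 3.1. The classical limit and the virial coefficients

For $d\ge4$, Theorem 1(b) and (1.2) turn the virial series into

$$\frac p{nT}=1+\sum_{k\ge1}\frac{(-1)^{k-1}}{k+1}\,q^k\int_{[\zeta(s),\infty)}\frac{d\rho(u)}{u^k}.\tag{3.1}$$

From the second coefficient on, the virial coefficients therefore alternate strictly in sign. The Bose gas is obtained by $q\to-q$, so all of its virial coefficients after the first are negative for every $d\ge4$.

Apply Theorem 2 to $Z$ with the variable $q+\zeta(s)$ and all nodes at $q=0$. The first $N$ virial coefficients then enclose the pressure at every $q>0$, with

$$B_N=\Bigg(\frac{\sqrt{q+\zeta(s)}-\sqrt{\zeta(s)}}{\sqrt{q+\zeta(s)}+\sqrt{\zeta(s)}}\Bigg)^{N}.$$

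For $d=3$ one more step is needed. For $|z|\le1$ and $w>0$ we have $\operatorname{Re}(e^w+z)^{-1}\ge(e^w+1)^{-1}$. Hence

$$\operatorname{Re}\frac{-\mathrm{Li}_\nu(-z)}z\ge\Phi_\nu(0)>0\qquad(|z|<1,\ \nu>0).$$

By Rouché's theorem, the fugacity is a holomorphic function of $q$, with $|z|<1$, in the disc $|q|<\Phi_{3/2}(0)\approx0.765$. In this disc $K$ is a ratio of two numbers with positive real part, so it avoids $(-\infty,0]$. By Theorem 1 the same is true in the sector $|\arg q|<3\pi/4$.

Since $0.765>2^{-1/2}$, the disc and the sector together cover the half-plane $\operatorname{Re}q>-1/2$. This has two consequences.

First, that half-plane is the disc $|q/(1+q)|<1$. So *the virial series of $K$, $Z$ and $W$, re-expanded in powers of $q/(1+q)$, converge at all temperatures.*

Second, $\sqrt K$ has positive real part in the half-plane and is real on the real axis. Its Herglotz representation, with $v=q+\frac12$, is

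$$\sqrt K=bv+\int_{[0,\infty)} \frac{v\,d\tilde\rho(u)}{v^2+u},\qquad b\ge0,\quad\tilde\rho\ge0.$$

Thus $v\sqrt K$ is a CBF of $v^2$, and it is non-rational because it grows like $v^{4/3}$. Theorem 2, with all nodes at $q=0$, gives

$$\ln\frac{K_N^+}{K_N^-}\le8\operatorname{artanh}\Big[\Big(\frac q{1+q}\Big)^N\Big].\tag{3.2}$$

By (1.2), the pressure is enclosed with the same accuracy.

### 3.2. Fermi gas at zero chemical potential

Let $T_0$ be the temperature at which $\mu=0$ for the given density, and place all nodes there. The $c_k$ are then determined by Taylor coefficients, which follow from

$$X\frac d{dX}=\frac{K}{\kappa}\frac d{dt},\qquad\Phi_\nu'=\Phi_{\nu-1},\qquad\Phi_\nu(0)=(1-2^{1-\nu})\zeta(\nu),$$

with $\Phi_1(0)=\ln2$. No equation has to be solved.

For $2\le d\le4$, rescale $X$ to $(T_0/T)^2$. Theorem 2 gives, for each of $K-1$, $Z-1$ and $W$,

$$\ln\frac{f_N^+}{f_N^-}\le4\operatorname{artanh}\Bigg(\bigg|\frac{T-T_0}{T+T_0}\bigg|^N\Bigg),\qquad0<T<\infty.\tag{3.3}$$

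Through (1.3), all the quantities listed there are obtained with geometric convergence at every temperature. For $T_0/3\le T\le3T_0$, the argument of artanh is at most $2^{-N}$.

As an example take $d=3$ and $f=Z-1$. The values of $\Phi_\nu(0)$ in [1] give $T_0\approx0.989\,\varepsilon_F$, $Z_0\approx1.1334$ and $K_0\approx1.2649$. Since $X\,dZ/dX=\frac34(K-Z)$,

$$c_1=Z_0-1\approx0.133,\qquad c_2=\frac{4(Z_0-1)}{3(K_0-Z_0)}-1\approx0.352 .$$

The bounds with $N=2$ are

$$c_1\frac{(1+c_2)X}{1+c_2X}\le\frac p{nT}-1\le c_1\frac{c_2+X}{1+c_2},\qquad X=\frac{T_0^2}{T^2}.$$

## 4. Conclusion

For $d\ge2$, the thermodynamics of the ideal Fermi gas at a given density is governed by one positive measure, in a variable whose exponent is optimal. The parametric formulas can therefore be replaced by explicit upper and lower bounds that converge at all temperatures. The relative error tends to zero uniformly in temperature for the pressure, energy, chemical potential and speeds of sound. For the entropy and heat capacities, which vanish as $T\to0$, we claim geometric convergence at each temperature only. For $d<2$, continuation to the half-plane $\operatorname{Re}T>0$ fails, and no bounds are given here.

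## Appendix A

*Derivation of the estimates (1.4).*

By continuity we may take $s>1$. Let $V$ and $V'$ be independent nonnegative random variables with $P(V>z)=P(V'>z)=k(z)=(e^{z-t}+1)^{-1}$ for $z\ge0$. Then

$$\langle V^s\rangle=\Gamma(s+1)\Phi_s=y^s,\qquad\langle V^{s-1}\rangle=\Gamma(s)\Phi_{s-1}.$$

Hölder's inequality gives $\langle V\rangle\le y$ and $\langle V^{s-1}\rangle\le y^{s-1}$. The second of these is $K\ge y/s$. Since $\partial k/\partial t=k-k^2$,

$$0\le\Gamma(s+1)(\Phi_s-\Phi_{s-1})=s\int_0^\infty z^{s-1}k^2dz=\langle\min(V,V')^s\rangle\le\langle V\rangle\langle V^{s-1}\rangle\le y\,\Gamma(s)\Phi_{s-1}.$$

This is $1\le K\le1+y/s$. The estimates for $Z$ follow from (1.2).

## Appendix B

*Optimality of the exponent and of the range of dimensions.*

**Proof of Theorem 1(c).** Suppose that $K$ or $Z$ is a CBF of $q^{\kappa'}$. A nonconstant CBF is increasing and concave, so $f(X)-f(0)\ge cX$ near $0$ for some $c>0$. Since $K-1$ and $Z-1$ are $O(q)$, we get $\kappa'\ge1$.

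Suppose next that $\kappa'<2/s$. By (1.4) and (1.6), the function $dt/dy=sK/y$ is holomorphic and bounded in $|y|>1$, $|\arg y|<\pi/2+2\epsilon$, for some small $\epsilon>0$. If the hypothesis concerns $Z$, use $K=d(qZ)/dq$ and Cauchy's estimate.

By (1.4), $dt/dy\to1$ along the positive axis. By Vitali's theorem this holds uniformly in $|\arg y|\le\pi/2+\epsilon$. For large $k$, the function $t(y)=y+o(|y|)$ is therefore univalent in the disc $|y-i\omega_k|<\epsilon\omega_k/2$, and its image contains the disc $|t-i\omega_k|<\epsilon\omega_k/4$.

The identity $\Gamma(s+1)\Phi_s(t(y))=y^s$ holds for large $|y|$ in every closed subsector of $\operatorname{Re}y>0$. It would thus continue $\Phi_s$ holomorphically to $i\omega_k$. This contradicts (2.3), because $\mathrm{Li}_s$ is singular at $1$. ∎

**Proof of Theorem 1(d).** The half-plane $\operatorname{Re}T>0$ is the sector $|\arg q|<\pi s/2$. For $1\le s\le2$ the statement is part (a).

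For $s>2$ the sector contains $q=\zeta(s)e^{i\pi}$. At this point $t\to i\pi$ and $dt/dq\to-1/\zeta(s-1)\ne0$. If $t(q)$ were holomorphic there, then $F_s$ would be holomorphic at $i\pi$, which is false.

For $0<s<1$, consider the connected set $U=\{\tau:|\tau|>R,\ \operatorname{Re}\tau>(1-s)\ln|\tau|\}$. By (2.3), (2.4) and conjugation,

$$G(\tau)=[\Gamma(s+1)\Phi_s(\tau)]^{1/s}=\tau+O(1)\quad\text{in }U .$$

So $\operatorname{Re}G>0$ in $U$ for large $R$. If $t(y)$ were holomorphic for $\operatorname{Re}y>0$, then $t(G(\tau))=\tau$ throughout $U$, and $\Phi_{s-1}$ could not vanish in $U$.

Put $\tau_k=2\pi ik+(1-s)\ln(2\pi ik)$. Differentiating (2.3) gives, locally uniformly in $w$ as $k\to+\infty$,

$$(2\pi ik)^{1-s}\,\Phi_{s-1}(\tau_k+w)\to\frac1{\Gamma(s)}+e^{i\pi s-w}.$$

The limit has a zero with $\operatorname{Re}w=\ln\Gamma(s)>0$. By Hurwitz's theorem, $\Phi_{s-1}$ has zeros in $U$, a contradiction. ∎
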